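\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,slashed,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\INT}{\mathcal{I}}
\newcommand{\RR}{\mathsf{R}}
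\newcommand{\qq}{\mathsf{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cd}{\slashed{\mathbf{c}}}
\newcommand{\Dirac}{\mathsf{D}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}

\title{The Supersymmetric Path Integral as a Limit of Finite-Dimensional Integrals of Differential Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\mathcal N=1/2$ supersymmetric path integral of a closed, even-dimensional spin manifold is a limit of ordinary integrals of the Atiyah-Witten form over finite-dimensional, rotation invariant submanifolds of the loop space. No counterterm is needed, and the normalization depends only on dimensions. The spinor supertrace and the factor $\exp(-\frac18\int\scal)$, which earlier constructions include by definition, both arise in the limit. As an application, we carry out the loop space argument of Atiyah, Witten and Bismut, and deduce the index theorem for twisted Dirac operators from the finite-dimensional Berline-Vergne formula.
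\end{abstract}

\section{Introduction}

Hanisch and Ludewig \cite{HL} constructed an integration functional $\INT$ for differential forms on the loop space $\L X=C^\infty(\T,X)$ of a closed spin manifold $X$, where $\T=\R/\Z$. It is meant to represent the expression
\begin{equation}\label{Formal}
\int_{\L X}e^{-S-\omega}\wedge\theta,\qquad S(\gamma)=\frac12\int_\T|\dot\gamma|^2,\qquad \omega[V,V']=\int_\T\langle V,\nabla_{\dot\gamma}V'\rangle,
\end{equation}
on which Atiyah \cite{Atiyah} and Bismut \cite{Bismut}, following Witten, based a formal derivation of the index theorem. Extending a formula of Lott \cite{Lott}, the definition is
\begin{equation}\label{IntroI}
\INT(\theta)=\int\qq(\theta)\,\exp\Bigl(-\frac18\int_\T\scal(\gamma(t))\,\dd t\Bigr)\,\dd\W(\gamma).
\end{equation}
Here $\W$ is the Wiener measure on loops, and $\qq(\theta)$ is a supertrace of Clifford multiplications and spinor parallel transports.

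The passage from \eqref{Formal} to \eqref{IntroI} is an analogy. The function $\qq(\theta)$ is modelled on finite-dimensional Pfaffian formulas \cite{HL2}, and the scalar curvature factor, which does not appear in \eqref{Formal}, is inserted to match the Lichnerowicz formula. Accordingly, the survey \cite{Survey} lists the requirement that $\INT$ be given by \eqref{Formal} as a heuristic one. In this paper, we turn that requirement into a theorem: we integrate the unmodified form $e^{-S-\omega}\wedge\theta$ over finite-dimensional submanifolds of $\L X$, and show that the limit is \eqref{IntroI}.

\paragraph{Band-limited loops.}
Fix $\phi\in(0,\pi)$. For a loop $\gamma$, let $E\subset T_\gamma\L X$ be the spectral subspace of $\nabla_{\dot\gamma}$ for the eigenvalues of absolute value less than $2\pi N+\phi$. We call $\gamma$ \emph{band-limited} if $\dot\gamma\in E$. This condition is intrinsic and invariant under rotation of loops. In $\R^n$, it describes the trigonometric polynomials of degree at most $N$.

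The set of band-limited loops need not be a manifold everywhere, so we pass to an open, rotation invariant subset $\L_{N,R}X$ (Def.~\ref{DefLN}). The parameter $R$ bounds a H\"older norm of $\gamma$ and keeps the spectrum away from the cutoff. The components of $\L_{N,R}X$ have dimension $m=n(2N+1)-2d$, where $n=\dim X$ and $0\le d\le n/2$. On such a component, we use the normalizing constant
\[
\Theta_m=(N!)^nN^{-d}.
\]
For $d=0$, this is the product of the weights of the circle action normal to the constant loops.

\paragraph{Convergence to the path integral.}
Our integrands are the \emph{admissible} forms of Def.~\ref{DefAdmissible}. They include all cylinder forms and all Bismut-Chern characters of Hermitian bundles.

\begin{theorem}\label{ThmMain}
Let $X$ be a closed Riemannian spin manifold of even dimension $n$. For all but countably many $\phi$, there is a sequence $R_N\to\infty$ with the following properties. For large $N$, the set $\L_NX=\L_{N,R_N}X$ is a finite-dimensional, $\T$-invariant submanifold of $\L X$, which is oriented by the spin structure. For every admissible form $\theta$,
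\begin{equation}\label{MainLimit}
\lim_{N\to\infty}(2\pi)^{-n/2}\int_{\L_NX}\Theta_m\,e^{-S-\omega}\wedge\theta=\INT(\theta).
\end{equation}
One obtains the same value from $\L_{N,R}X$ by letting first $N\to\infty$ and then $R\to\infty$ outside a countable set.
\end{theorem}

\paragraph{The scalar curvature term.}
The curvature factor in \eqref{IntroI} is already visible in the volume of $\L_NX$.

\begin{theorem}\label{ThmVolume}
Let $\vol_{L^2}$ be the Riemannian measure of the $L^2$ metric on $\L_NX$. Then
\[
(2\pi)^{m/2-n}\,\Theta_m^2\,e^{-S}\vol_{L^2}\longrightarrow\exp\Bigl(-\frac18\int_\T\scal\Bigr)\W
\]
weakly, as measures on the continuous loop space.
\end{theorem}

The factor is the limit of a Fredholm determinant over the discarded modes. The constant is obtained, without reference to the Dirac operator, as
\begin{equation}\label{OneEighth}
\frac1{4\pi^2}\int_{|x|>1}\int_{|y|<1}\frac{\dd y\,\dd x}{x(x-y)}=\frac1{2\pi^2}\int_1^\infty\log\frac{x+1}{x-1}\,\frac{\dd x}{x}=\frac18 .
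\end{equation}

\paragraph{Applications.}
Since the circle acts on $\L_{N,R}X$, the ordinary localization formula \cite{BV} is available before the limit is taken. Let $R^X$ denote the Riemannian curvature form.

\begin{theorem}\label{ThmIndex}
Let $W$ be a Hermitian vector bundle with compatible connection over $X$, with Bismut-Chern character $\Ch(W)$. There are $R>0$, numbers $T_N\to0$ and $\T$-invariant cutoff functions $\chi_N$ of compact support in $\L_{N,R}X$, equal to one near the constant loops, such that the integrals
\[
\INT_N=(2\pi)^{-n/2}(N!)^n\int_{\L_{N,R}X}\chi_N\,e^{-(S+\omega)/T_N}\wedge\Ch(W)
\]
satisfy both
\begin{align}
\INT_N&=i^{n/2}\ind(\Dirac_W)+o(1),\label{IndexSide}\\
\INT_N&=(2\pi)^{-n/2}\int_X\prod_{k=1}^N\det\Bigl(1+\frac{(R^X)^2}{4\pi^2k^2}\Bigr)^{-1/2}\wedge\ch(W)+o(1).\label{FixedSide}
\end{align}
\end{theorem}

The product converges to $\widehat A(X)$, so the Atiyah-Singer formula follows. What is new here is the derivation, in which \eqref{FixedSide} comes from the finite-dimensional Berline-Vergne formula. The loop space localization formulas of \cite{GL,LY,GM} are instead proved by Getzler rescaling or by related short time expansions.

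\medskip

Finite-dimensional approximations of path integrals on manifolds have mostly used geodesic polygons. Andersson and Driver \cite{AD} obtained the Wiener measure in this way, with a factor $\exp(-\frac16\int\scal)$ for a discrete $L^2$ volume; see also \cite{BP}. From them we take the use of Cartan's development and the view of the curvature term as a Jacobian. Fine and Sawin \cite{FS} treat the supersymmetric model by time slicing, with correction terms in the short time kernel. Polygons are not preserved by rotations, and restricting $\omega$ to them gives the wrong Pfaffian (Remark~\ref{RemPolygons}).

Truncating Fourier series in local coordinates is known in physics as mode regularization \cite{BSN}. Bonezzi and Falconi \cite{BF} found in perturbation theory that one version of it needs no counterterm for the present model. Thm.~\ref{ThmMain} is a global, non-perturbative counterpart of their computation. The constant $1/8$ is also suggested by the study of the geometric stochastic heat equation in \cite{BGHZ}. Fourier decompositions of $T\L X$ are studied in \cite{CS}, and $\widehat A(X)$ is identified with a normalized Euler class in \cite{Atiyah,JP}.

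Our results have two limitations. We assume that $n$ is even. Also, the iterated integrals of \cite{HL} in which $\dot\gamma$ is inserted into a form of degree at least two are in general not admissible, and we make no claim about them.

\medskip

In \S\ref{SecPrelim}, we fix notation and recall the path integral. The manifolds $\L_{N,R}X$ are constructed in \S\ref{SecBand}. In \S\ref{SecConv}, we study the top degree component and the volume separately, and prove Thms.~\ref{ThmMain} and \ref{ThmVolume}. Thm.~\ref{ThmIndex} is proved in \S\ref{SecBCh}.

\tableofcontents

\section{Preliminaries}\label{SecPrelim}

Here we describe loops by their anti-developments, and express the path integral in these terms. Throughout, $0<T\le1$. The letters $C,c$ denote positive constants. They may depend on $X$, $\phi$, $R$ and other fixed data, but never on $N$ or $T$. We always assume $N\geq N_0(R)$, and write $x\lesssim y$ for $x\le C(\log N)^Cy$. The norm $\|f\|_\Lip$ is the sum of the supremum norm and the Lipschitz constant.

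\subsection{Loops in a moving frame}

Let $P$ be the oriented orthonormal frame bundle of $X$, with structure group $G=\mathrm{SO}_n$ and Lie algebra $\mathfrak g$, and put $D=\dim P$. The solder form and the Levi-Civita connection combine to a parallelism $\varpi:TP\to\R^n\oplus\mathfrak g$, which also defines a metric on $P$. We write $\dd g$ for the Haar probability measure on $G$. The measure $\dd u$ on $P$ is locally the product of $\dd g$ with the Riemannian measure of $X$.

For $u\in P$ and $\beta\in L^2=L^2([0,1],\R^n)$, the \emph{development} $u_t$ solves $\varpi(\dot u_t)=(\beta(t),0)$ with $u_0=u$. Put
\[
\ee(u,g,\beta)=u_1g,\qquad g\in G.
\]
Loops $\gamma$ of finite energy, together with a frame at $\gamma(0)$, correspond to triples with $\ee(u,g,\beta)=u$. For such a triple, $g$ is the parallel transport from time $1$ back to time $0$. The spin structure provides a lift $h\in\mathrm{Spin}_n$ of $g$.

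In the frame $u_t$, vector fields along $\gamma$ are maps $V:\R\to\R^n$ with $V(t+1)=gV(t)$. The covariant derivative becomes $\nabla=\partial_t$, and $\dot\gamma$ becomes $\beta$. We extend $\beta$ to $\R$ by $\beta(t+1)=g\beta(t)$, also when $\ee\ne u$. Let $\RR_t$ be the curvature tensor in the frame $u_t$. By the structure equations, a variation $(V,\rho)=\varpi(\delta u_t)$ of a development satisfies
\begin{equation}\label{Variation}
\dot V=\delta\beta+\rho\beta,\qquad\dot\rho=\RR_t(\beta,V).
\end{equation}

\subsection{Rough paths and Wiener measure}

Put $\alpha=2/5$. Let $\mathcal R$ be the Polish space of geometric $\alpha$-H\"older rough paths $\bb=(b,b^{(2)})$ in $\R^n$ over $[0,1]$. It carries the inhomogeneous metric associated with
\begin{equation}\label{RoughNorm}
\|\bb\|=\sup_{s<t}\frac{|b_{s,t}|}{|t-s|^\alpha}+\sup_{s<t}\frac{|b^{(2)}_{s,t}|}{|t-s|^{2\alpha}}.
\end{equation}
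An element $\beta\in L^2$ defines a rough path by $b_{s,t}=\int_s^t\beta$ and $b^{(2)}_{s,t}=\int_s^tb_{s,r}\otimes\beta(r)\dd r$. We use the following standard facts.

\begin{enumerate}[(R1)]
\item The development extends to a map $P\times\mathcal R\to C^\alpha([0,1],P)$ which is Lipschitz on bounded sets. The same is true for parallel transport in any bundle, and for the Jacobian flow and its inverse \cite[Ch.~8]{FH}, \cite[Ch.~10, 11]{FV}. In particular, for fixed $u$,
\[
\varpi(\delta u_1)=\int_0^1\Gamma(s)\,\delta\beta(s)\,\dd s,\qquad\Gamma(1)v=(v,0),
\]
where $(u,\bb)\mapsto\Gamma\in C^\alpha$ is Lipschitz on bounded sets.
\item Adding $f\in L^2$ to $\beta$ moves $\bb$ by at most $C(1+\|\bb\|+\|f\|_2)\|f\|_2$. This follows from the Cauchy-Schwarz inequality.
\item If $F$ is a polynomial of degree at most $j\le2$ in Gaussian variables, with values in a Banach space, then $\PP\bigl(|F|>s(\EE|F|^2)^{1/2}\bigr)\le C\exp(-cs^{2/j})$ \cite[\S3.1, 3.2]{LT}.
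\end{enumerate}

Put $\ZZ=P\times G\times\mathcal R$, and let $\ZZ_0=\{\ee=u\}\subset\ZZ$ be the space of framed rough loops. For a point $\gamma$ of $\ZZ$, we extend $\bb$ to $\R$ using $g$, and define $\|\gamma\|$ by taking the suprema in \eqref{RoughNorm} over all real $s<t\le s+1$. By Chen's relation, $\|\bb\|\le\|\gamma\|\le C(\|\bb\|+\|\bb\|^2)$, and $\|\gamma\|$ is Lipschitz on bounded sets. On loops, it is independent of the frame and invariant under rotation.

Let $B$ be a Brownian motion in $\R^n$, and let $\mathbf B_T$ be the Stratonovich lift of $\sqrt TB$. Its development projects to a diffusion $x_t$ in $X$ with transition density $p_{Tt}$, where $p$ is the heat kernel of half the Laplacian. For frames $u,u'$ over $x,x'$, let $\W_T^{u,u'}$ be $p_T(x,x')$ times the law of $(u,g,\bb)$. Here $\bb$ is the anti-development of the bridge from $x$ to $x'$ (see \cite[Ch.~5]{Hsu}), and $g$ is determined by $u_1g=u'$. These measures disintegrate the product of $\dd g$ and the law of $\mathbf B_T$ along $\ee(u,\cdot)$, with respect to $\dd u'$. The Wiener measure on $\ZZ_0$ is
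\[
\W_T=\int_P\W_T^{u,u}\,\dd u,\qquad\W=\W_1.
\]

\begin{lemma}\label{LemBridge}
\begin{enumerate}[\normalfont(a)]
\item The function $\|\gamma\|$ has moments of all orders under $\W_T$. For fixed $r_0>0$, we have $\W_T(\|\gamma\|\geq r_0)\le CT^{-n/2}e^{-c/T}$.
\item If $f:\ZZ\to\C$ is Lipschitz and vanishes for $\|\gamma\|\geq R$, then
\[
|\W_T^{u,u'}(f)-\W_T^{u,u}(f)|\le CT^{-C}d(u,u')^c\,\|f\|_\Lip.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the time interval $[0,2/3]$, the measure $\W_T^{u,u'}$ has density $p_{T/3}(x_{2/3},x')\le CT^{-n/2}$ with respect to the unconditioned diffusion. After reversing time, the same holds on $[1/3,1]$. H\"older norms do not depend on the frame. Hence (R3) gives (a), and it shows that the $9/20$-H\"older rough path norm has moments bounded by $CT^{-n/2}$.

For (b), assume $\|f\|_\Lip\le1$ and $d(u,u')<1$. By (R1) and Lipschitz extension, there is a function $F(\bb,u')$ with $\|F\|_\Lip\le C$ which equals $f(u,g,\bb)$ whenever $u_1g=u'$. Replace $\bb$ by the path $\bb^\eta$ stopped at time $1-\eta$. By the moment bound, this changes the integral by at most $CT^{-n/2}\eta^{1/20}$. The new integral is $\EE[F(\mathbf B_T^\eta,u')\,p_{T\eta}(x_{1-\eta},x')]$, which is Lipschitz in $u'$ with constant $C(T\eta)^{-(n+1)/2}$. Now take $\eta=d(u,u')^{1/(n+1)}$.
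\end{proof}

\subsection{The path integral}

As in \cite{HL}, we rescale Clifford multiplication so that $\cd(v)\cd(w)+\cd(w)\cd(v)=-\langle v,w\rangle$. The supertrace on the real Clifford algebra is normalized by $\str(\cd(\epsilon_1)\cdots\cd(\epsilon_n))=1$, where $\epsilon_1,\dots,\epsilon_n$ is the standard basis. Then
\begin{equation}\label{StrDet}
h\,\cd(w)\,h^{-1}=\cd(gw),\qquad\str(h)^2=\det(1-g).
\end{equation}
Let $\mathcal J_k$ be the set of tuples $J=(\tau_i,w_i)_{i=1}^k$ of times $\tau_i\in[0,1)$ and unit vectors $w_i\in\R^n$. At a framed loop, put
\[
\psi_J=\psi_1\wedge\dots\wedge\psi_k,\qquad\psi_i[V]=\langle w_i,V(\tau_i)\rangle.
\]
The top degree functional of \cite[\S4.1]{HL} assigns to $\psi_J$ the number
\begin{equation}\label{Defq}
\qq_J=\sgn(\pi)\str\bigl(\cd(w_{\pi_1})\cdots\cd(w_{\pi_k})\,h\bigr),
\end{equation}
where $\pi$ is a permutation with $\tau_{\pi_1}\le\dots\le\tau_{\pi_k}$. If some times coincide, we average over all such $\pi$. The function $\qq_J$ on $\ZZ_0$ is bounded, and Lipschitz on bounded sets, uniformly in $J$ and $k$.

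\begin{definition}[Admissible forms]\label{DefAdmissible}
A form $\theta\in\prod_k\Omega^k(\L X,\C)$ is \emph{admissible} if, at every framed smooth loop,
\[
\theta=\sum_k\int_{\mathcal J_k}f_J\,\psi_J\;\mathsf m_k(\dd J).
\]
Here the $\mathsf m_k$ are positive measures with $\sum_kC^kk^{k/4}\mathsf m_k(\mathcal J_k)<\infty$ for every $C$. The $f_J$ are continuous functions on $\ZZ_0$, measurable in $J$, with $|f_J|\le(1+\|\gamma\|)^p$ for some $p$ independent of $J$ and $k$. For such a form, we set
\[
\INT_T(\theta)=\sum_kT^{k/2}\int_{\mathcal J_k}\MM_T(f_J\qq_J)\,\mathsf m_k(\dd J),\qquad\MM_T=\exp\Bigl(-\frac T8\int_0^1\scal\Bigr)\W_T,
\]
and $\INT=\INT_1$.
\end{definition}

This is the precise meaning of \eqref{IntroI}. It will follow from \eqref{MainLimit} that $\INT(\theta)$ depends only on $\theta$, and not on the representation.

Cylinder forms $\vartheta_1(\tau_1)\wedge\dots\wedge\vartheta_j(\tau_j)$, with $\vartheta_i\in\Omega(X)$ and $\tau_1<\dots<\tau_j$, are admissible by (R1). By the Feynman-Kac formula, their integral is the supertrace of $e^{-\tau_1H}\cd(\vartheta_1)e^{-(\tau_2-\tau_1)H}\cdots\cd(\vartheta_j)e^{-(1-\tau_j)H}$, where $H=\Dirac^2/2$. Iterated line integrals are continuous functions of polynomial growth on $\ZZ_0$ \cite[Ch.~10]{FV}. Hence an extended iterated integral of finite length is admissible if $\dot\gamma$ is inserted only into one-forms. Bismut-Chern characters are discussed in \S\ref{SecBCh}.

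\section{Band-limited loops}\label{SecBand}

In this section, we define $\L_{N,R}X$, compute its tangent spaces and orient it.

\subsection{Definition and first estimates}

For $g\in G$, consider $\nabla=\partial_t$ on $L^2$ with the boundary condition $V(1)=gV(0)$. Choose an orthonormal eigenbasis $v_1,\dots,v_n\in\C^n$ of $g$. Then $\nabla$ has the orthonormal eigenbasis
\[
e_\lambda(t)=e^{i\lambda t}v_\lambda,\qquad gv_\lambda=e^{i\lambda}v_\lambda,
\]
where $\lambda$ runs through a disjoint union of $n$ cosets of $2\pi\Z$, and $v_\lambda=v_j$ on the $j$-th coset. Hermitian products are linear in the second entry, and we write $\hat f_\lambda=\langle e_\lambda,f\rangle$.

Put $\Lambda=2\pi N+\phi$. Indices with absolute value less than $\Lambda$ are called \emph{low}, the others \emph{high}. The letter $\mu$ always denotes a high index. Let $E=E_g\subset L^2$ be the real subspace determined by the low modes, with orthogonal projection $\Pi=\Pi_g$ and dimension $m$, and put $\Pi^\perp=1-\Pi$. Let $\gap(g)$ be the distance from $\Lambda$ to the set of all indices; it is independent of $N$. We define
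\[
\varrho=\max\Bigl(\|\gamma\|,\frac1{\gap(g)}\Bigr),\qquad a=\sup_{x\in\R}\;\sup_{s<t\le s+1}\frac1{\sqrt{t-s}}\Bigl|\int_s^te^{-ixr}\beta(r)\,\dd r\Bigr|.
\]
From now on, we assume that $\W(\gap=0)=0$. Since $g$ has only $n$ eigenvalues, this excludes at most countably many $\phi$.

\begin{definition}[Band-limited loops]\label{DefLN}
We let $\L_{N,R}X$ be the set of loops satisfying
\[
\beta\in E_g,\qquad\varrho<R,\qquad a<\log N.
\]
\end{definition}

All three conditions are independent of the frame and invariant under rotation. The last one says that, up to a logarithm, $\beta$ is no larger than white noise.

We also need paths which do not close up. Let $\Y$ be the finite-dimensional manifold of triples $(u,g,\beta)$ with $\gap(g)>0$ and $\beta\in E_g$. Let $\Y_j\subset\Y$ be the relatively compact open subset where $\varrho<jR$ and $a<j\log N$. Thus $\L_{N,R}X$ is the quotient of $\Y_1\cap\{\ee=u\}$ by the choice of frame. We state all estimates on $\Y_1$. They hold on each fixed $\Y_j$ with the same proofs, and we use this without further mention.

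We measure changes of $(g,\beta)$ in the metric of $G\times L^2$. In this metric, $\varrho$ and $a$ have local Lipschitz constants $\lesssim1$ on $\Y_1$. For $\varrho$, this follows from (R2). For $a$, note that it is a norm in $\beta$ bounded by $\|\beta\|_2$, and that replacing $g$ by $g'$ changes it by at most $Ca|g-g'|$.

\begin{lemma}\label{LemElementary}
\begin{enumerate}[\normalfont(a)]
\item On $\Y$, we have $|\hat\beta_\lambda|\le a$ and $\|\beta\|_2\le\|\beta\|_\infty\le CaN^{1/2}$.
\item Let $f\in C^\alpha([0,1])$ have norm at most one, and consider its Fourier coefficients along any coset of $2\pi\Z$. For $M\geq 1$, we have $\sum_{|\lambda|>M}|\hat f_\lambda|^2\le CM^{-2\alpha}$. The sum of any $M$ of the numbers $|\hat f_\lambda|$ is at most $CM^{1/2-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first bound is clear. Let $\varphi$ be a Schwartz function whose Fourier transform equals one on $[-1,1]$. Then $\beta$ equals its convolution with $\Lambda\varphi(\Lambda\,\cdot)$. Integrate by parts, and use $|b_{s,t}|\le2a\max(|t-s|^{1/2},|t-s|)$.

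(b) The twisted periodic extension of $f$ has $L^2$ modulus of continuity $O(\eta^\alpha+\eta^{1/2})$, which gives the first bound. For the second, apply the Cauchy-Schwarz inequality to each dyadic block in $|\lambda|\le M$, and to the at most $M$ remaining terms.
\end{proof}

\subsection{Tangent spaces}

The band-limited loops are the zeros of the section $\gamma\mapsto\Pi^\perp\dot\gamma$. This is a smooth section of a Hilbert bundle over the finite energy loops with $\gap>0$. Under a variation $V$ of a loop, the covariant derivative of $\dot\gamma$ is $\nabla V$, and that of the operator $\nabla$ is multiplication by $\RR(V,\beta)$. By first order perturbation theory for $\Pi$, the derivative of our section at a zero is therefore
\begin{equation}\label{Linearization}
V\longmapsto\Pi^\perp\nabla V-\KK V,\qquad\KK V=\TT\bigl(\RR(V,\beta)\bigr).
\end{equation}
Here, for a matrix-valued function $\mathsf r$ on $[0,1]$,
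\begin{equation}\label{DefT}
\TT\mathsf r=\sum_\mu\sum_{\lambda\text{ low}}\frac{\langle e_\mu,\mathsf re_\lambda\rangle\,\hat\beta_\lambda}{i(\lambda-\mu)}\,e_\mu.
\end{equation}
Define the operator $A=\KK\nabla^{-1}$ on $E^\perp$, and let $\|A\|_1$ be its trace norm.

\begin{lemma}\label{LemK}
On $\L_{N,R}X$, we have
\[
\|A\|_1\le C(\log N)^{5/2},\qquad\|A\|\lesssim N^{-1/2},\qquad\|\KK\|_\HS\lesssim N^{1/2},
\]
and $\|\KK e_\nu\|_2\lesssim N^{13/30}$ for every low index $\nu$.
\end{lemma}

\begin{proof}
The functional $\mathsf r\mapsto\langle e_\mu,\TT\mathsf r\rangle$ on $L^2$ has squared norm $\sum_\lambda|\hat\beta_\lambda|^2(\lambda-\mu)^{-2}$. Since $\gap(g)>1/R$, summing over $\mu$ gives
\[
\|\TT\|_\HS\le Ca\sqrt{\log N}.
\]
By Lemma~\ref{LemElementary}(a), the map $V\mapsto\RR(V,\beta)$ has norm at most $CaN^{1/2}$ on $L^2$. On $E^\perp$, the operator $\nabla^{-1}$ has norm $O(N^{-1})$ and Hilbert-Schmidt norm $O(N^{-1/2})$. This proves the first three bounds.

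For the last, expand $\mathsf r=\RR(e_\nu,\beta)$ in the orthonormal basis $e^{i\kappa t}v_jv_l^*$, where $\kappa$ runs through the difference of the $j$-th and the $l$-th coset. The coefficients are
\[
\sum_{\lambda\text{ low}}\hat\beta_\lambda\int_0^1\langle v_j,\RR_t(v_\nu,v_\lambda)v_l\rangle\,e^{i(\lambda+\nu-\kappa)t}\,\dd t.
\]
By (R1), the function $\RR_t$ is bounded in $C^\alpha$. Hence Lemma~\ref{LemElementary} bounds each coefficient by $\lesssim N^{1/2-\alpha}=N^{1/10}$. Write $\mathsf r=\mathsf r'+\mathsf r''$, where $\mathsf r'$ contains the terms with $|\kappa|\le N^{2/3}$. Then
\[
\|\TT\mathsf r'\|_2\lesssim\|\mathsf r'\|_2\lesssim N^{1/3+1/10}=N^{13/30}.
\]
Let $\mathsf s$ be obtained from $\mathsf r''$ by dividing each coefficient by $i\kappa$. Then $\|\mathsf s\|_2\le N^{-2/3}\|\mathsf r\|_2\lesssim N^{-1/6}$. By \eqref{DefT}, we have $\TT\mathsf r''=-\Pi^\perp(\mathsf s\beta)$, which has norm at most $\|\mathsf s\|_2\|\beta\|_\infty\lesssim N^{1/3}$.
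\end{proof}

\begin{proposition}\label{PropManifold}
The set $\L_{N,R}X$ is a submanifold of $\L X$. Its tangent space at $\gamma$ is the graph $\{V+\LL V:V\in E\}$ of the operator
\[
\LL=\nabla^{-1}(1-A)^{-1}\KK:E\longrightarrow E^\perp.
\]
\end{proposition}

\begin{proof}
On vector fields of class $H^1$ in $E^\perp$, the derivative \eqref{Linearization} is $(1-A)\nabla$. By Lemma~\ref{LemK}, this is an isomorphism onto $E^\perp$. So the implicit function theorem applies, and the kernel of \eqref{Linearization} is the stated graph. The loops are smooth, and depend smoothly on parameters, because they are developments of elements of $\Y$.
\end{proof}

\subsection{The orientation}

We use $\Pi$ to identify $T_\gamma\L_{N,R}X$ with the Euclidean space $E$. This defines a measure $\vol$ on $\L_{N,R}X$. Measures on loops are identified with measures on framed loops by choosing the frame uniformly. Once $E$ is oriented, we also obtain the top degree component $[\,\cdot\,]_\tp$ of a form. Let $\omega_0$ be the restriction of $\langle V,\nabla V'\rangle$ to $E$ itself.

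\begin{lemma}\label{LemOrientation}
The function $Z_N(g)=\bigl(\det(\nabla|_E)/\det(1-g)\bigr)^{1/2}$ extends to a positive, real analytic function on $\{\gap>0\}$, and uniformly in $g$,
\begin{equation}\label{ZN}
Z_N(g)=(2\pi)^{(m-n)/2}\,\Theta_m\,\bigl(1+O(1/N)\bigr).
\end{equation}
Over the preimage of $\{\gap>0\}$ in $\mathrm{Spin}_n$, the bundle $E$ has a unique orientation with
\begin{equation}\label{Orientation}
[e^{-\omega_0}]_\tp=Z_N(g)\str(h).
\end{equation}
\end{lemma}

\begin{proof}
We have $Z_N^2=\det F(g)$, where $F(z)$ is the product of the numbers $i\lambda$ with $|\lambda|<\Lambda$ and $e^{i\lambda}=z$, divided by $1-z$. The function $F$ is holomorphic and non-zero near each point of the unit circle other than $e^{\pm i\phi}$. This proves the first claim.

Let $\lambda_1,\dots,\lambda_{n/2}\in[0,\pi]$ be the rotation angles of $g$. An angle $\lambda_j<\phi$ contributes to $Z_N$ the factor
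\[
\frac{\prod_{|k|\le N}|2\pi k+\lambda_j|}{2\sin(\lambda_j/2)}=\prod_{k=1}^N(2\pi k)^2\cdot\bigl(1+O(1/N)\bigr),
\]
by the product formula for the sine. For $\lambda_j>\phi$, the term $k=N$ is absent. If this happens $d$ times, then $m=n(2N+1)-2d$, and \eqref{ZN} follows.

For any local orientation, the two sides of \eqref{Orientation} are real analytic, and they have the same square by \eqref{StrDet}. As $n$ is even, they do not vanish on any open set. Hence they agree for exactly one of the two local orientations.
\end{proof}

Applied to the spin holonomy $h$ of a loop, the lemma orients $\L_{N,R}X$. By uniqueness, the orientation does not depend on the frame.

\begin{remark}\label{RemPolygons}
If $X$ is flat, the restriction of $\omega$ to geodesic $M$-gons is $\frac12\sum_j(\langle V_j,V'_{j+1}\rangle-\langle V_{j+1},V'_j\rangle)$. Diagonalizing the shift shows that its determinant is a constant multiple of $\det(1-g)\det(1-(-1)^Mg)$. The second factor is an instance of fermion doubling, and it persists as $M\to\infty$. This is the reason for using a spectral cutoff.
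\end{remark}

\section{Convergence to the path integral}\label{SecConv}

In this section, we show that the top degree component converges to $\qq$ and that the weighted volume converges to $\MM_T$.

\subsection{The top degree component}

For $J\in\mathcal J_k$, let $d_J$ be the smallest non-zero distance in $\T$ between two of its times. If there is none, put $d_J=1$.

\begin{proposition}\label{PropFermion}
There is a constant $C$, independent of $R$, such that on $\L_{N,R}X$,
\begin{equation}\label{FermionEstimate}
\bigl|Z_N^{-1}[e^{-\omega}\wedge\psi_J]_\tp-\qq_J\bigr|\le C^{k+1}k^{k/4}\Bigl(N^{-1/20}+\min\Bigl(1,\frac1{Nd_J}\Bigr)\Bigr).
\end{equation}
If $\ell,\ell'$ are covectors of norm at most one on $E$, then
\begin{equation}\label{FermionCrude}
\bigl|Z_N^{-1}[e^{-\omega}\wedge\ell\wedge\ell'\wedge\psi_J]_\tp\bigr|\le C^{k+1}k^{k/4}\log N.
\end{equation}
\end{proposition}

\begin{proof}
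Everything vanishes for odd $k$, so let $k$ be even. We will use the following consequence of Hadamard's inequality. A skew matrix of size at most $k+2n+2$ with bounded entries has Pfaffian at most $C^{k+1}k^{k/4}$. Changing its entries by at most $\varepsilon\le C$ changes the Pfaffian by at most $C^{k+1}k^{k/4}\varepsilon$.

\emph{Step 1: the model $\LL=0$.} Let $\ell_i$ be the restriction of $\psi_i$ to $E$. Split $E=E_0\oplus E_1$, where $E_0$ belongs to the indices $|\lambda|\le\pi$. Its dimension is even and at most $2n$. Up to a universal sign, $[e^{-\omega_0}\wedge\ell_1\wedge\dots\wedge\ell_k]_\tp$ is the Pfaffian of the matrix of $-\omega_0$, bordered by the $\ell_i$. Taking the Schur complement of the block $E_1$ gives
\begin{equation}\label{Schur}
Z_N^{-1}[e^{-\omega_0}\wedge\ell_1\wedge\dots\wedge\ell_k]_\tp=\pm Z_N^{-1}\Pf(\omega_0|_{E_1})\,\Pf(\mathsf S).
\end{equation}
The prefactor has square $\det(1-g)/\det(\nabla|_{E_0})\le1$. The matrix $\mathsf S$ has size $\dim E_0+k$. Up to signs, its entries are those of $\omega_0|_{E_0}$ and $\ell_i|_{E_0}$, and the numbers
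\begin{equation}\label{GreenTruncated}
\sum_{\pi<|\lambda|<\Lambda}\frac{e^{i\lambda(\tau_i-\tau_j)}}{i\lambda}\langle w_i,v_\lambda\rangle\langle v_\lambda,w_j\rangle.
\end{equation}
Compare each coset with the series $\sum_l\sin(2\pi lr)/l$, whose partial sums are uniformly bounded. This shows that the numbers \eqref{GreenTruncated} are bounded. By summation by parts, they differ from the infinite symmetric sums by at most $C\min(1,1/(Nd_J))$. If $\tau_i=\tau_j$, the difference is $O(1/N)$, as one sees by pairing positive with negative indices.

Suppose that $1-g$ is invertible, and replace \eqref{GreenTruncated} by the infinite sums. We may then eliminate $E_0$ as well. By \eqref{Orientation}, the right hand side of \eqref{Schur} becomes
\begin{equation}\label{Wick}
\str(h)\Pf\bigl(\langle w_i,\mathsf G(\tau_i,\tau_j)w_j\rangle\bigr),\qquad\mathsf G(s,t)=(g-1)^{-1}+\tfrac12\bigl(1+\sgn(s-t)\bigr),
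\end{equation}
where $\mathsf G$ is the kernel of $\nabla^{-1}$, with its mean value on the diagonal.

We claim that \eqref{Wick} equals $\qq_J$. Moving $\cd(w)$ once around the supertrace and using \eqref{StrDet}, we obtain
\[
\str\bigl(\cd((1-g)w)\cd(w_2)\cdots\cd(w_k)h\bigr)=\sum_{j=2}^k(-1)^j\langle gw,w_j\rangle\str\bigl(\cd(w_2)\cdots\widehat{\cd(w_j)}\cdots\cd(w_k)h\bigr).
\]
For $w=(1-g)^{-1}w_1$, we have $\langle gw,w_j\rangle=\langle w_1,(g-1)^{-1}w_j\rangle$. So for $\tau_1<\dots<\tau_k$, this identity is the expansion of \eqref{Wick} along the first row, and the claim follows by induction. It extends to distinct times by antisymmetry. If times coincide, we average over their orderings. The signs $\sgn(\tau_i-\tau_j)$ of disjoint pairs of coinciding times are then independent with mean zero, which gives the claim in general.

This proves \eqref{FermionEstimate} for the model when $1-g$ is invertible. By continuity in $h$, the estimate holds whenever $\gap(g)>0$.

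\emph{Step 2: the perturbation.} The spaces $E$ and $E^\perp$ are orthogonal and invariant under $\nabla$. Under the identification of Prop.~\ref{PropManifold}, we therefore have $\omega=\omega_0+\omega_1$ and $\psi_i=\ell_i+\tilde\ell_i$, where
\[
\omega_1[V,V']=\langle\LL V,\nabla\LL V'\rangle,\qquad\tilde\ell_i[V]=\langle w_i,(\LL V)(\tau_i)\rangle.
\]
Give $E$ the norm with square $\sum_\lambda(1+|\lambda|)|\hat V_\lambda|^2$. In this norm, $\omega_0|_{E_1}$ and its inverse are bounded by $2$, and $\ell_i$ has norm $O(\sqrt{\log N})$. By the last bound of Lemma~\ref{LemK}, the operator $\nabla\LL:E\to L^2$ has Hilbert-Schmidt norm $\lesssim N^{13/30}$. On $E^\perp$, the operator $\nabla^{-1}$ has norm $O(N^{-1})$ into $L^2$ and norm $O(N^{-1/2})$ into $L^\infty$. Hence $\omega_1$ has trace norm $\lesssim N^{-2/15}$, and $\tilde\ell_i$ has norm $\lesssim N^{-1/15}$.

Now form the Schur complement \eqref{Schur} for $\omega$ and the $\psi_i$. The Pfaffian over $E_1$ changes by a relative error $\lesssim N^{-2/15}$, and the entries of $\mathsf S$ change by $\lesssim N^{-1/15}$. For $N\geq N_0(R)$, both errors are below $N^{-1/20}$. This proves \eqref{FermionEstimate}.

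In \eqref{FermionCrude}, the matrix $\mathsf S$ has two more rows and columns, with entries $O(\sqrt{\log N})$. The bound follows from Hadamard's inequality after rescaling them.
\end{proof}

\subsection{Conditioning on closed loops}

Let $\GG=\GG_{N,T}$ be the measure on $\Y$ given by $\dd u\,\dd g$ and the Gaussian measure $(2\pi T)^{-m/2}e^{-\|\beta\|_2^2/2T}\dd\beta$ on $E_g$. We want to condition it on the event $\ee=u$. This requires control of the dependence of $\Pi_g$ on $g$.

Summing a geometric series shows that $\Pi_g$ has the integral kernel $\Pi_g(t-s)$, where
\begin{equation}\label{Kernel}
\Pi_g(r)=\frac{e^{2\pi iNr}e^{irl_+(g)}-e^{-2\pi iNr}e^{irl_-(g)}}{e^{2\pi ir}-1}.
\end{equation}
Here $l_\pm(g)$ is the branch of $-i\log g$ with spectrum in $(\pm\phi,\pm\phi+2\pi)$. It is smooth in $g$ and independent of $N$.

\begin{lemma}\label{LemKernel}
Let $\partial$ be a left invariant derivative of order one or two on $G$. On $\Y_1$, we have $\|\partial\Pi\|_\HS\lesssim1$ and $\|(\partial\Pi)\beta\|_2\lesssim1$.
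\end{lemma}

\begin{proof}
The function $\partial e^{irl_\pm}$ vanishes at $r=0$. Hence $\partial\Pi(r)=\sum_\pm e^{\pm2\pi iNr}k_\pm(r)$, where
\[
|k_\pm(r)|\le C(1-|r|)^{-1},\qquad|k_\pm'(r)|\le C(1-|r|)^{-2}.
\]
Differentiating the geometric series term by term, we also have $|\partial\Pi(r)|\le CN$. These bounds give $\|\partial\Pi\|_\HS^2\le C\log N$.

Let $t\le1/2$. In the integral for $(\partial\Pi)\beta(t)$, integrate by parts using the primitives $\int_s^1e^{\mp2\pi iNr}\beta(r)\dd r$, which are bounded by $a\sqrt{1-s}$. We obtain
\[
|(\partial\Pi)\beta(t)|\le Ca\Bigl(1+\int_0^1\frac{\sqrt s\,\dd s}{(t+s)^2}\Bigr)\le Ca\,t^{-1/2}.
\]
For $t\le1/N$, we use instead $|(\partial\Pi)\beta(t)|\le C\|\beta\|_\infty\log N\lesssim N^{1/2}$. The case $t\geq1/2$ is symmetric. Squaring and integrating gives the claim.
\end{proof}

For small $\varepsilon$, choose a kernel $\mathsf k_\varepsilon$ on $P\times P$ with $\|\mathsf k_\varepsilon\|_\Lip\le C\varepsilon^{-D-1}$, such that $\mathsf k_\varepsilon(u,\cdot)$ is a probability density supported in the $\varepsilon$-ball around $u$.

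\begin{lemma}\label{LemConditioning}
For each $u$, the map $\ee(u,\cdot)$ is a submersion on $\Y_1$. Let $\GG^{u,u'}$ be the resulting smooth disintegration of $\GG$ with respect to $\dd u\,\dd u'$, where $u'=\ee$, and put $\GG^\circ=\int\GG^{u,u}\dd u$. There is a constant $C_0$ such that the following holds for $\varepsilon\le T(\log N)^{-C_0}$.
\begin{enumerate}[\normalfont(a)]
\item For Borel sets $\mathcal B\subset\Y_1$, we have $\GG^\circ(\mathcal B)\le C\varepsilon^{-D}\GG(\mathcal B^\varepsilon)$. Here $\mathcal B^\varepsilon$ consists of the points joined to $\mathcal B$ by a path in $\Y_2$ with constant $u$ and of length at most $\varepsilon(\log N)^{C_0}$. In particular, $\GG^\circ(\Y_1)\lesssim T^{-D}$.
\item If $f$ vanishes outside $\Y_1$, and both $|f|$ and the local Lipschitz constant of $f$ in $(g,\beta)$ are at most one, then
\[
\Bigl|\GG^\circ(f)-\int f\,\mathsf k_\varepsilon(u,\ee)\,\dd\GG\Bigr|\lesssim\varepsilon\,T^{-D-1}.
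\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1_\eta$ be $\eta^{-1}$ times the indicator function of $[1-\eta,1]$. For $w=(v,\xi)\in\R^n\oplus\mathfrak g$, define a vector field $\mathsf X_w$ on $\Y$ by
\[
\delta u=0,\qquad\delta g=g\xi,\qquad\delta\beta=\Pi(1_\eta gv)+(\partial_\xi\Pi)\beta.
\]
Define a matrix $\mathsf M$ by $\mathsf Mw=\varpi(d\ee(\mathsf X_w))$. By (R1),
\begin{equation}\label{MatrixM}
\mathsf Mw=(0,\xi)+g^{-1}\cdot\int_0^1\Gamma(s)\,\delta\beta(s)\,\dd s,
\end{equation}
where $G$ acts on $\R^n\oplus\mathfrak g$ in the natural way.

Let $|w|\le1$. The difference $\delta\beta-1_\eta gv$ lies in $E^\perp$, and it has norm $\lesssim\eta^{-1/2}$ by Lemma~\ref{LemKernel}. By Lemma~\ref{LemElementary}(b), applied to $\Gamma$, it contributes $\lesssim\eta^{-1/2}N^{-\alpha}$ to \eqref{MatrixM}. Moreover, $\int\Gamma\,1_\eta gv=(gv,0)+O(\eta^\alpha)$. We may therefore fix $\eta=\eta(R)$ so that $\|\mathsf M-1\|\le1/2$ for large $N$. This proves that $\ee(u,\cdot)$ is a submersion.

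By Lemma~\ref{LemKernel}, the fields $\mathsf X_w$ and their derivatives along each other have size $\lesssim1$ in $G\times L^2$. By (R1) and (R2), the derivatives of $\mathsf M$ along these fields are then also $\lesssim1$.

Next we compute divergences with respect to $\GG$. The field $\mathsf X_{(0,\xi)}$ is the horizontal lift of a left invariant field for a metric connection on the bundle $E$, so it preserves $\GG$. The field $\mathsf X_{(v,0)}$ is constant along the fibers, and its divergence is $-\langle\beta,1_\eta gv\rangle/T=O(1/T)$.

It follows that for arbitrary $w$, the field $\mathsf Y_w=\mathsf X_{\mathsf M^{-1}w}$ has size $\lesssim|w|$ and divergence $\lesssim|w|/T$. It projects under $\ee$ to the field $\varpi^{-1}w$ on $P$, whose divergence is $O(|w|)$. Let $|w|\le2\varepsilon$, and take $C_0$ large. Then for times in $[-1,1]$, the flow of $\mathsf Y_w$ maps $\Y_1$ into $\Y_2$ and $\Y_2$ into $\Y_3$.

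Let $u'$ be the image of $u$ under the time one flow of $\varpi^{-1}w$. These points cover the $\varepsilon$-ball around $u$. The time one flow of $\mathsf Y_w$ maps the level set $\{\ee=u\}$ to $\{\ee=u'\}$ and moves points by $\lesssim\varepsilon$. It transforms $\GG^{u,u}$ into $\GG^{u,u'}$, up to a density whose logarithm has absolute value $\lesssim\varepsilon/T$. Integrating over the $\varepsilon$-ball gives (a). Integrating against $\mathsf k_\varepsilon(u,u')$, and using $\GG^\circ(\Y_2)\lesssim T^{-D}$, gives (b).
\end{proof}

\subsection{A Jacobian formula}

On $\L_{N,R}X$, define the positive measure
\[
\MM_{N,T}=(2\pi T)^{-m/2}\,Z_N^2\,e^{-S/T}\,\vol.
\]

\begin{proposition}\label{PropJacobian}
We have $\MM_{N,T}=\det(1-A)\,\GG^\circ$.
\end{proposition}

\begin{proof}
Fix a framed loop in $\Y_1$. Write tangent vectors to $P\times G\times L^2$ as $(V_0,\rho_0,\xi,f)$, where $\varpi(\delta u)=(V_0,\rho_0)$, $\delta g=g\xi$ and $\delta\beta=f$. Let $(V,\rho)$ be the solution of \eqref{Variation} with these data. Consider the operator
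\[
\Psi(V_0,\rho_0,\xi,f)=\Bigl(g^{-1}V(1)-V_0,\;\rho_0,\;\xi+g^{-1}\rho(1)g-\rho_0,\;\Pi V+\Pi^\perp f-(\partial_\xi\Pi)\beta\Bigr),
\]
which differs from the identity by an operator of finite rank.

The $E^\perp$-component of $\Psi$ is the derivative of $\Pi_g^\perp\beta$. Its kernel is $T\Y$, and on this space, $\dd u\,\dd g\,\dd\beta$ is Lebesgue measure in the variables $(V_0,\rho_0,\xi,\Pi f)$. The first and third components of $\Psi$ are the derivative of the constraint $\ee=u$. The remaining components $\rho_0$ and $\Pi V$ are the coordinates which define $\vol$ on framed loops. Hence
\[
\GG^\circ=(2\pi T)^{-m/2}e^{-S/T}\,|\det\Psi|^{-1}\,\vol,
\]
and we have to show that $|\det\Psi|=Z_N^{-2}\det(1-A)$.

Replace the variable $f$ by $\dot V$, using $f=\dot V-\rho\beta$. This substitution is block triangular. Its only non-trivial diagonal block is the identity minus the composition $\dot V\mapsto V\mapsto\rho\beta$ of two Volterra operators with bounded kernels. This composition is of trace class and quasinilpotent. So the substitution has Fredholm determinant one.

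In the new variables, let $\Psi_0$ be obtained from $\Psi$ by replacing its $E^\perp$-component with $\Pi^\perp\dot V$. The variables $\rho_0$ and $\xi$ enter $\Psi_0$ triangularly, with unit diagonal. Thus $\det\Psi_0$ is the determinant of
\[
(V_0,\dot V)\longmapsto\bigl(g^{-1}V(1)-V_0,\;\Pi V+\Pi^\perp\dot V\bigr).
\]
If $1-g$ is invertible, eliminating $V_0$ contributes $\det(g^{-1}-1)$. The Schur complement is computed on fields with $V(1)=gV_0$, for which $\Pi V=\nabla^{-1}\Pi\dot V$. It contributes $\det(\nabla|_E)^{-1}$. Hence $|\det\Psi_0|=Z_N^{-2}$, and by continuity this holds whenever $\gap(g)>0$.

Finally, $\Psi\Psi_0^{-1}$ changes only the $E^\perp$-component, so its determinant is that of its restriction to $E^\perp$. For $y\in E^\perp$, the vector $\Psi_0^{-1}y$ is tangent to the closed loops and has $V=\nabla^{-1}y$. The derivative of a section at a zero does not depend on the trivialization. By \eqref{Linearization}, we therefore have $\Psi\Psi_0^{-1}y=(1-A)y$. The determinant of $1-A$ is positive since $\|A\|<1$.
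\end{proof}

\subsection{Gaussian estimates and the scalar curvature}

Fix $g$ with $\gap(g)>1/R$, and realize the Gaussian measure on $E_g$ as the law of $\beta=\sqrt T\,\Pi_g\dot B$. The following estimates are uniform in $g$.

\begin{lemma}\label{LemGaussian}
\begin{enumerate}[\normalfont(a)]
\item We have $\EE\,d(\bb,\mathbf B_T)\le CN^{-1/20}$, and $\PP(\|\gamma\|\geq r_0)\le Ce^{-c/T}$ for fixed $r_0>0$.
\item We have $\PP(a\geq\frac14\log N)\le N^Ce^{-c(\log N)^2/T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T=1$. By Chen's relation, it suffices to consider intervals $[s,t]$ of length $\Delta\le1/2$. Put $\Delta_N=\min(\Delta,1/N)$. The Fourier coefficients of the indicator function of $[s,t]$ are at most $2/|\mu|$. Hence $\EE|b_{s,t}-B_{s,t}|^2\le C\Delta_N$.

The symmetric part of the second level is determined by the first level. A component of the L\'evy area of $B$ is the double Wiener-It\^o integral of the kernel $Q(r,r')=\sgn(r'-r)\mathsf J$ on $[s,t]^2$, for a fixed skew matrix $\mathsf J$. The same component for $b$ is the double integral of $\Pi Q\Pi$, plus the constant $\tr(\Pi Q\Pi)$. Since $\|Q\|_\HS\le C\Delta$ and $\|Qe_\mu\|_2^2\le C\Delta/\mu^2$, we have
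\[
\|Q-\Pi Q\Pi\|_\HS^2\le C\Delta\Delta_N.
\]
The constant vanishes for $g=1$, where the kernel \eqref{Kernel} is scalar. For $|r|\le1/2$, the difference $\Pi_g(r)-\Pi_1(r)$ is a combination of $e^{\pm2\pi iNr}$ with coefficients bounded in $C^1$. Integration by parts gives $|\tr(\Pi Q\Pi)|\le C\Delta\Delta_N$.

So in $L^2(\PP)$, the two levels of $\bb$ and $\mathbf B_1$ differ by at most $CN^{-1/20}\Delta^{9/20}$ and $CN^{-1/20}\Delta^{9/10}$, respectively. By (R3), the same holds in every $L^q(\PP)$. The Kolmogorov criterion for rough path distances \cite[Thm.~3.3]{FH} now bounds $d(\bb,\mathbf B_1)$ in $L^2(\PP)$ by $CN^{-1/20}$. For general $T$, the two levels scale by $\sqrt T$ and $T$. This gives the first claim, and together with (R3) the second.

(b) Denote the quantity under the suprema in the definition of $a$ by $a(x,s,t)$. We may assume $0\le s\le1$. By Lemma~\ref{LemElementary}(a), we have $\|\beta\|_\infty\le CaN^{1/2}$, and hence $\|\dot\beta\|_\infty\le CaN^{3/2}$ by Bernstein's inequality. It follows that $a(x,s,t)\le a/2$ if $t-s\le N^{-4}$. After an integration by parts, the same holds if $|x|\geq N^5$. On the remaining parameter set, $a(x,s,t)$ has Lipschitz constant at most $aN^C$. Thus $a$ is at most twice the maximum of $a(x,s,t)$ over a fixed net of $N^C$ points. Each $a(x,s,t)$ is the norm of a Gaussian vector with second moment at most $CT$, and the claim follows from a union bound.
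\end{proof}

The next lemma is the source of the scalar curvature term.

\begin{lemma}\label{LemTrace}
There is a function $\zeta=\zeta_{N,T}(g,\beta)$, with local Lipschitz constant at most $N^C$ on $\Y_1$, such that $\PP(\zeta\geq N^{-1/4})\le Ce^{-N^c}$ and
\[
\Bigl|\tr A-\frac T8\int_0^1\scal(\gamma(t))\,\dd t\Bigr|\le C\zeta\qquad\text{on }\L_{N,R}X.
\]
\end{lemma}

\begin{proof}
Regard $\RR_t$ as the complex linear functional on $(\C^n)^{\otimes4}$ which sends $w_1\otimes\dots\otimes w_4$ to $\langle\bar w_1,\RR_t(w_2,w_3)w_4\rangle$. Its value on $\Xi_0=\sum_{j,l}\epsilon_j\otimes\epsilon_j\otimes\epsilon_l\otimes\epsilon_l$ is the scalar curvature. By \eqref{DefT},
\[
\tr A=\sum_\mu\frac{\langle e_\mu,\KK e_\mu\rangle}{i\mu}=\int_0^1\RR_t[\Xi(t)]\,\dd t,\qquad\Xi(t)=\sum_{j=1}^n\sum_{\lambda\text{ low}}s_j(\lambda)\,\bar v_j\otimes v_j\otimes\beta(t)\otimes\hat\beta_\lambda e_\lambda(t),
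\]
where
\[
s_j(\lambda)=\sum_{\mu\text{ in the $j$-th coset}}\frac1{\mu(\mu-\lambda)},\qquad0<s_j(\lambda)\lesssim\frac1N.
\]
Let $\zeta$ be the norm of $\Xi-\frac T8\Xi_0$ in the Sobolev space $H^{-1/3}(\T)$, where functions on $[0,1)$ are extended periodically. By (R1) and Lemma~\ref{LemElementary}(b), the function $\RR_t$ is bounded in $H^{1/3}(\T)$. This gives the stated inequality.

The tensor $\Xi$ is quadratic in $\beta$. Group the indices $\mu$ and $\lambda$ by periods of length $2\pi$. Each group of coefficients is then a holomorphic function of the commuting matrices $g\otimes1$ and $1\otimes g$, whose spectra stay away from $e^{\pm i\phi}$. The groups decay like $\mu^{-2}$, so Cauchy's estimates give the Lipschitz bound.

We have $\EE[\hat\beta_\lambda\,\beta(t)]=T\,\overline{e_\lambda(t)}$. Hence
\[
\EE\,\Xi(t)=T\sum_{j,l}\Bigl(\sum_{\lambda\text{ low, in the $l$-th coset}}s_j(\lambda)\Bigr)\bar v_j\otimes v_j\otimes\bar v_l\otimes v_l.
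\]
With $x=\mu/\Lambda$ and $y=\lambda/\Lambda$, the inner sum is a Riemann sum of mesh $2\pi/\Lambda$ for the left hand side of \eqref{OneEighth}. The value of that integral follows by expanding the logarithm, since $2\sum_{l\text{ odd}}l^{-2}=\pi^2/4$. The error of the Riemann sum is $\lesssim1/N$: this bounds both the contribution of the boundary cells and the sum of the gradients of $1/(\mu(\mu-\lambda))$. Therefore
\[
\bigl|\EE\,\Xi(t)-\tfrac T8\Xi_0\bigr|\lesssim1/N.
\]

Each Fourier coefficient of $\Xi$ is a quadratic form in $\beta$, with squared Hilbert-Schmidt norm at most $C\sum_{j,\lambda}s_j(\lambda)^2\lesssim1/N$. So its variance is $\lesssim1/N$. Moreover, $\EE|\Xi(t)|^2\le CN\sum_{j,\lambda}s_j(\lambda)^2\lesssim1$, so the sum of all these variances is $\lesssim1$. Use the first bound for frequencies up to $N$, and the second for the others. This gives $\EE\zeta^2\lesssim N^{-2/3}$, and the tail estimate follows from (R3).
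\end{proof}

Now apply Lemma~\ref{LemConditioning}(a) with $\varepsilon=TN^{-C}$ and $C$ large. The last two lemmas then yield the following bounds on $\L_{N,R}X$:
\begin{equation}\label{Tails}
\begin{aligned}
\GG^\circ\bigl(\zeta\geq2N^{-1/4}\bigr)&\le(N/T)^Ce^{-N^c},\\
\GG^\circ\bigl(a\geq\tfrac12\log N\bigr)&\le(N/T)^Ce^{-c(\log N)^2/T},\\
\GG^\circ\bigl(\|\gamma\|\geq r_0\bigr)&\le(N/T)^Ce^{-c/T}.
\end{aligned}
\end{equation}

\subsection{Comparison with the path integral}

Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ which equals one on $[0,1]$ and zero on $[3/2,\infty)$. Put $\chi^a=\chi(2a/\log N)$.

\begin{proposition}\label{PropBoson}
Let $f$ be a Lipschitz function on $\ZZ_0$ which vanishes for $\varrho\geq R$. Then
\[
|\MM_{N,T}(f)-\MM_T(f)|+|\MM_{N,T}(\chi^af)-\MM_T(f)|\le CT^{-C}N^{-c}\,\|f\|_\Lip.
\]
\end{proposition}

\begin{proof}
Let $\|f\|_\Lip\le1$, and call an error \emph{small} if it is at most $CT^{-C}N^{-c}$. By Lemma~\ref{LemK},
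\begin{equation}\label{DetBound}
|\log\det(1-A)+\tr A|\le C\|A\|\,\|A\|_1\lesssim N^{-1/2},\qquad\det(1-A)\le e^{C(\log N)^{5/2}}.
\end{equation}
We insert Prop.~\ref{PropJacobian}. By \eqref{Tails} and \eqref{DetBound}, the set where $\zeta\geq2N^{-1/4}$ makes a small contribution. On its complement, Lemma~\ref{LemTrace} allows us to replace $\det(1-A)$ by $\exp(-\frac T8\int\scal)$. The error is small because $\GG^\circ(\Y_1)\lesssim T^{-D}$. After this replacement, \eqref{Tails} shows that inserting $\chi^a$ causes a small error. It remains to compare $\GG^\circ(\chi^af_1)$ with $\W_T(f_1)$, where $f_1=f\exp(-\frac T8\int\scal)$.

Extend $f_1$ to a function on $\ZZ$ which vanishes for $\varrho\geq2R$ and satisfies $\|f_1\|_\Lip\le C$. By Lemma~\ref{LemConditioning}(b),
\[
\Bigl|\GG^\circ(\chi^af_1)-\int\chi^af_1\,\mathsf k_\varepsilon(u,\ee)\,\dd\GG\Bigr|\lesssim\varepsilon\,T^{-D-1}.
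\]
By (R1), the function $f_1\mathsf k_\varepsilon(u,\ee)$ has Lipschitz norm at most $C\varepsilon^{-D-1}$ on $\ZZ$. By Lemma~\ref{LemGaussian}, we may thus remove $\chi^a$ and replace $\bb$ by $\mathbf B_T$, with an error of at most $C\varepsilon^{-D-1}N^{-1/20}$. The result is
\[
\iint\W_T^{u,u'}(f_1)\,\mathsf k_\varepsilon(u,u')\,\dd u'\,\dd u,
\]
which differs from $\W_T(f_1)$ by at most $CT^{-C}\varepsilon^c$, by Lemma~\ref{LemBridge}(b). For $\varepsilon=TN^{-1/(40(D+1))}$, all these errors are small.
\end{proof}

We now combine the two halves of the argument. For $J\in\mathcal J_k$, we have $[e^{-\omega/T}\wedge\psi_J]_\tp=T^{(k-m)/2}[e^{-\omega}\wedge\psi_J]_\tp$. Together with \eqref{ZN}, this gives
\begin{equation}\label{Master}
(2\pi)^{-n/2}\Theta_m\,[e^{-(S+\omega)/T}\wedge\psi_J]_\tp\,\vol=\bigl(1+O(1/N)\bigr)\,T^{k/2}\,Z_N^{-1}[e^{-\omega}\wedge\psi_J]_\tp\,\MM_{N,T}.
\end{equation}
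The same identity holds for any other $k$-form in place of $\psi_J$.

\begin{proof}[Proof of Thm.~\ref{ThmMain}]
The manifold structure and the orientation were constructed in \S\ref{SecBand}. Write $\MM^R_N$ for the measure $\MM_{N,1}$ on $\L_{N,R}X$. For all but countably many $R$, we have $\W(\varrho=R)=0$. For these $R$, apply Prop.~\ref{PropBoson} with $2R$ in place of $R$. By the portmanteau theorem, $\MM_N^R$ converges weakly on $\ZZ_0$ to $1_{\{\varrho<R\}}\MM_1$.

Choose such values $R^{(j)}\to\infty$. Then choose an increasing sequence $N_j\geq N_0(R^{(j)})$ with the following property: for $N\geq N_j$ and all integers $0\le p\le j$, the measures
\[
(1+\|\gamma\|)^p\,\MM_N^{R^{(j)}}\qquad\text{and}\qquad(1+\|\gamma\|)^p\,1_{\{\varrho<R^{(j)}\}}\MM_1
\]
are within $1/j$ of each other in the bounded Lipschitz metric. Put $R_N=R^{(j)}$ for $N_j\le N<N_{j+1}$. By our choice of $\phi$, we have $\varrho<\infty$ almost everywhere. Hence Lemma~\ref{LemBridge}(a) shows that, for every $p$,
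\begin{equation}\label{Weak}
(1+\|\gamma\|)^p\,\MM_N^{R_N}\longrightarrow(1+\|\gamma\|)^p\,\MM_1\qquad\text{weakly.}
\end{equation}

Let $\theta$ be admissible, and insert its representation into the left hand side of \eqref{MainLimit}. By \eqref{Master}, \eqref{FermionEstimate} and \eqref{Weak}, the contribution of each $J\in\mathcal J_k$ converges to $\MM_1(f_J\qq_J)$, and it is bounded by $C^{k+1}k^{k/4}$ uniformly in $N$. Dominated convergence in $J$ and $k$ proves \eqref{MainLimit}.

For fixed $R$, the same argument gives the limit with $1_{\{\varrho<R\}}\MM_1$ in place of $\MM_1$. This tends to $\INT(\theta)$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmVolume}]
By Prop.~\ref{PropManifold}, we have $\vol_{L^2}=\det(1+\LL^*\LL)^{1/2}\,\vol$. By Lemma~\ref{LemK}, $\|\LL\|_\HS\lesssim N^{-1/2}$, which is at most $N^{-1/4}$ for $N\geq N_0(R)$. The claim now follows from \eqref{ZN} and \eqref{Weak}, since $\ZZ_0$ maps continuously to $C(\T,X)$.
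\end{proof}

\section{Bismut-Chern characters}\label{SecBCh}

In this section, we apply the finite-dimensional localization formula on $\L_{N,R}X$ to prove Thm.~\ref{ThmIndex}.

Let $K(\gamma)=\dot\gamma$ and $d_K=d-\iota_K$. The invariant one-form $\sigma[V]=-\frac12\int\langle\dot\gamma,V\rangle$ satisfies $d_K\sigma=S+\omega$. Let $R^W$ be the curvature of $W$, and let $[\gamma\|_t^s]$ be the parallel transport in $W$ from time $t$ to time $s$. With the ordering used in \eqref{Defq}, the Bismut-Chern character is
\[
\Ch(W)=\sum_{j=0}^\infty(-1)^j\int_{\tau_1<\dots<\tau_j}\tr\Bigl([\gamma\|_{\tau_1}^0]R^W(\tau_1)\wedge[\gamma\|_{\tau_2}^{\tau_1}]R^W(\tau_2)\wedge\cdots R^W(\tau_j)[\gamma\|_1^{\tau_j}]\Bigr)\dd\tau.
\]
It is $d_K$-closed and restricts to $\ch(W)=\tr e^{-R^W}$ on the constant loops \cite{Bismut}.

Expanding each $R^W(\tau_i)$ in the frame $u_{\tau_i}$ shows that $\Ch(W)$ is admissible. We can take $p=0$ and $\mathsf m_{2j}(\mathcal J_{2j})\le C^{j+1}/j!$. The coefficients $f_J$ have Lipschitz constants at most $C^{j+1}$ on bounded sets. As the times are uniformly distributed on a simplex,
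\begin{equation}\label{RateBCh}
\int\min\Bigl(1,\frac1{Nd_J}\Bigr)\mathsf m_{2j}(\dd J)\le\frac{C^{j+1}}{j!}N^{-1/2}.
\end{equation}
By the Feynman-Kac and Lichnerowicz formulas, $\INT_T(\Ch(W))$ is the real supertrace of $\exp(-T\Dirac_W^2/2)$. The McKean-Singer formula therefore gives
\begin{equation}\label{McKeanSinger}
\INT_T\bigl(\Ch(W)\bigr)=i^{n/2}\ind(\Dirac_W)\qquad\text{for every }T;
\end{equation}
see \cite{Bismut} and \cite[\S5]{HL}.

\paragraph{Application to index theory.}
The manifold $\L_{N,R}X$ is not compact, so we need a cutoff. We let $T$ tend to zero fast enough to make its effect negligible, but slowly enough for Prop.~\ref{PropBoson} to apply.

\begin{proof}[Proof of Thm.~\ref{ThmIndex}]
By (R1), we can choose $r_0>0$ such that all rotation angles of $g$ are less than $\phi/2$ on loops with $\|\gamma\|\le2r_0$. Fix $R>\max(2r_0,2/\phi)$, and put
\[
\chi_N=\chi(\|\gamma\|/r_0)\,\chi^a,\qquad T=T_N=(\log N)^{-3}.
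\]
The function $\chi_N$ is Lipschitz, $\T$-invariant, compactly supported in $\L_{N,R}X$, and equal to one near the constant loops. On its support, we have $m=n(2N+1)$ and $\Theta_m=(N!)^n$.

\emph{Step 1: the index.} Combine \eqref{Master}, \eqref{FermionEstimate}, \eqref{RateBCh} and Prop.~\ref{PropBoson}, and sum over the degrees. This gives
\[
\bigl|\INT_N-\INT_T\bigl(\chi(\|\gamma\|/r_0)\Ch(W)\bigr)\bigr|\le CT^{-C}N^{-c}.
\]
By Lemma~\ref{LemBridge}(a), removing the remaining cutoff costs at most $CT^{-n/2}e^{-c/T}$. Both errors tend to zero, so \eqref{IndexSide} follows from \eqref{McKeanSinger}.

\emph{Step 2: localization.} We use a standard equivariantly closed completion of the cutoff (compare \cite{Paradan}), namely
\[
\tilde\chi_N=\chi_N+d\chi_N\wedge\sigma\wedge(S+\omega)^{-1}.
\]
It is well defined because $S>0$ on the support of $d\chi_N$, and it satisfies $d_K\tilde\chi_N=0$.

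The Berline-Vergne formula \cite{BV}, \cite[\S7.2]{BGV} states that the integral of a compactly supported, equivariantly closed form equals the integral, over the fixed point set, of its restriction divided by the equivariant Euler form of the normal bundle. We apply it to $\tilde\chi_N\wedge e^{-(S+\omega)/T}\wedge\Ch(W)$. This is legitimate for Lipschitz $\chi_N$, by approximation with smooth invariant functions.

The fixed point set is $X$. At a constant loop, we have $\LL=0$. So the normal bundle is $\bigoplus_{k=1}^NTX\otimes\C$, and $K$ acts on the $k$-th summand with eigenvalues $\pm2\pi ik$. Its Euler form is
\[
\pm\prod_{k=1}^N\det\Bigl(\frac{4\pi^2k^2+(R^X)^2}{4\pi^2}\Bigr)^{1/2}=\pm(N!)^n\prod_{k=1}^N\det\Bigl(1+\frac{(R^X)^2}{4\pi^2k^2}\Bigr)^{1/2}.
\]
The sign is that of the Gaussian integral of $e^{-S-\omega}$ over a normal fiber. To determine it, apply \eqref{FermionEstimate} at a constant loop to $J=(0,\epsilon_i)_{i=1}^n$. As $\qq_J=1$, the sign is positive.

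Now use the identity $e^{-x/T}/x=\int_{1/T}^\infty e^{-sx}\dd s$ with $x=S+\omega$. It shows that the main term of \eqref{FixedSide} equals $\INT_N$ plus the error
\begin{equation}\label{Error}
(2\pi)^{-n/2}(N!)^n\int_{1/T}^\infty\int_{\L_{N,R}X}d\chi_N\wedge\sigma\wedge e^{-s(S+\omega)}\wedge\Ch(W)\;\dd s.
\end{equation}

\emph{Step 3: the error.} Consider a tangent vector $V$ with $\|\Pi V\|_2\le1$, and lift it to framed loops with $\rho(0)=0$. By Lemma~\ref{LemK} and \eqref{Variation}, it moves $(g,\beta)$ at speed at most $N^C$. Hence $d\chi_N$ and $\sigma$ have norm at most $N^C$ as covectors on $E$. On the support of $d\chi_N$, we have $\|\gamma\|\geq r_0$ or $a\geq\frac12\log N$. Apply \eqref{Master}, \eqref{FermionCrude}, Prop.~\ref{PropJacobian}, \eqref{DetBound} and \eqref{Tails}, with $1/s$ in place of $T$. They bound \eqref{Error} by
\[
N^Ce^{C(\log N)^{5/2}}\int_{(\log N)^3}^\infty s^Ce^{-cs}\,\dd s,
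\]
which tends to zero. This proves \eqref{FixedSide}.
\end{proof}

Since $\prod_{k\geq1}(1+x^2/4\pi^2k^2)=\sinh(x/2)/(x/2)$, comparing \eqref{IndexSide} with \eqref{FixedSide} gives the index formula
\[
\ind(\Dirac_W)=(2\pi i)^{-n/2}\int_X\widehat A(X)\wedge\ch(W).
\]

\end{document}
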